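\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Prob}{Prob}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
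\newtheorem*{definition}{Definition}

\title{The number of $r$-relator groups of order $n$ as $n$ goes to infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, for fixed $r$, at most $n^{r+o(1)}$ groups of order $n$ can be defined by $r$ relations. The best earlier bound, conjectured by Mann and proved by Jaikin-Zapirain and Pyber, was $n^{cr}$ for some constant $c$. The exponent $r$ is exact for profinite presentations for every $r\ge2$. For ordinary presentations it is exact up to $O(r^{6/7})$.
\end{abstract}

\maketitle

\section{Introduction}

For positive integers $n$ and $r$, let $h(n,r)$ be the number of isomorphism classes of groups of order $n$ that have a presentation with at most $r$ relations, on any number of generators. For fixed $r$ this number is bounded by a power of $n$. We address the problem of finding that power.

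One may also present a finite group as the quotient of a free profinite group by the closed normal subgroup generated by at most $r$ elements. Let $\hat h(n,r)$ count the groups of order $n$ that have such a profinite presentation. An ordinary presentation of a finite group is also a profinite one, so $h(n,r)\le\hat h(n,r)$.

\begin{theorem}\label{T:main}
Fix $r$. As $n\to\infty$, we have $h(n,r)\le\hat h(n,r)\le n^{r+o(1)}$.
\end{theorem}

The exponent is attained in the profinite setting, and nearly attained in the ordinary one.

\begin{theorem}\label{T:sharp}
For every $r\ge2$, we have $\displaystyle\limsup_{n\to\infty}\frac{\log\hat h(n,r)}{\log n}=r$.
\end{theorem}

\begin{theorem}\label{T:ordinary}
We have $\displaystyle\limsup_{n\to\infty}\frac{\log h(n,r)}{\log n}\ge r-O(r^{6/7})$, with an absolute implied constant.
\end{theorem}

Lubotzky \cite{Lub1} showed that there are at most $n^{cd\log n}$ groups of order $n$ with $d$ generators. Mann \cite{Mann} found that bounding the number of relations is far more restrictive. He proved by a probabilistic argument that $h(p^k,r)=o(p^{kr})$ for a fixed prime $p$, and he conjectured that $h(n,r)\le n^{cr}$ for all $n$ and $r$, with $c$ absolute. Jaikin-Zapirain and Pyber \cite{JP} proved this conjecture, and theirs is the closest earlier result. It leaves open the true exponent, and in particular whether arbitrary finite groups obey the exponent that Mann obtained for $p$-groups. Our theorems show that they do, and that the critical constant is $1$. For $c>1$ the bound $h(n,r)\le n^{cr}$ holds once $n$ is large in terms of $r$ and $c$. For $c<1$ and $r$ large it fails for infinitely many $n$.

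Our method comes from the work of Liu and Wood \cite{LW} on the free profinite group on $g$ generators modulo $g+u$ Haar random relations. They showed that, as $g\to\infty$, the probability that a suitable completion of this group is $H$ tends to $|\Aut(H)|^{-1}|H|^{-u}$ times a product of local factors, one for each irreducible group by which $H$ can be extended. To rule out escape of mass, they bounded this product below and used that the probabilities sum to at most $1$ \cite[Lemmas 9.5 and 9.6]{LW}. If $H$ has order $n$, $d$ generators and $r=d+u$ relations, then $|\Aut(H)||H|^u\le n^r$. So Theorem~\ref{T:main} would follow in the same way if the product of local factors were always $n^{-o(1)}$. For $p$-groups there is only one local factor, and this is essentially Mann's argument. In general there are too many.

Our first step, in Section~\ref{S:prob}, is to make the completion random as well. Each kind of chief factor is allowed only with a small probability, which depends on the relations. We choose it so that the cost of allowing the chief factors of $H$ is repaid by the bound on $|\Aut(H)|$. It then remains to count the irreducible modules of $H$, with the exact exponent. Bounds of this general shape, with a constant factor in the exponent, go back to \cite{JP}; see also \cite{CKV}. After recalling the structure of irreducible modules in Section~\ref{S:structure}, we show in Section~\ref{S:anchor} that an irreducible linear group has a single chief factor that detects all but a controlled amount of its non-abelian composition factors. In Section~\ref{S:count} we count the choices that this chief factor leaves undetermined. Here the Golod--Shafarevich inequality keeps the soluble part under control. Section~\ref{S:types} gives the resulting counts, with savings for modules that have cohomology, and Section~\ref{S:proof} deduces Theorem~\ref{T:main}. The constructions for Theorems~\ref{T:sharp} and~\ref{T:ordinary} are in Sections~\ref{S:examples} and~\ref{S:ordinary}. The upper bound uses the classification of finite simple groups.

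Two finer questions remain. We do not know whether $n^{r+o(1)}$ can be replaced by $o(n^r)$. We also do not know whether Theorem~\ref{T:sharp} holds for $h(n,r)$. It would if every finite group needed equally many ordinary and profinite relations, which is an old problem (see \cite{GKKL}).

\section{Notation and group theoretical background}\label{S:notation}

\subsection{Notation}
Logarithms are to base $2$. Until the end of Section~\ref{S:proof} we fix $r\ge d\ge2$ and put
\[
D=d-1,\qquad u=r-d.
\]
Let $\cH$ be the set of isomorphism classes of finite groups having a profinite presentation with $d$ generators and $r$ relations. Let $\cG$ be the set of their quotients. Implied constants and $o(1)$ terms may depend on $r$ and on other fixed parameters, but never on the group. In an expression $x^{o(1)}$ the limit is $x\to\infty$.

Modules are finite unless we say otherwise. The \emph{degree} of an irreducible $G$-module $V$ is its dimension over the field $\End_G(V)$.

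\subsection{Chief factors and types}
For a finite group $X$, let $|X|_*$ be the product of the orders of its non-abelian composition factors. This is multiplicative in extensions, and does not increase on passing to subgroups.

Let $\Sigma(G)$ be the set of centralizers of the non-abelian chief factors of $G$. It is in bijection with the non-abelian factors of any one chief series. For a quotient $L$ of $G$ we regard $\Sigma(L)$ as a subset of $\Sigma(G)$. Given $\Sigma\subset\Sigma(G)$, the quotients $L$ with $\Sigma(L)\subset\Sigma$ are closed under subdirect products, so there is a largest one, $G_\Sigma$. Note that $|G_{\Sigma(L)}|_*=|L|_*$.

\begin{definition}
A \emph{type} of a profinite group $G$ is an isomorphism class $\alpha$ of pairs $(A,\psi)$, where $A\ne1$ is a finite group and $\psi:G\to\Out(A)$ is a continuous homomorphism preserving no normal subgroup of $A$ other than $1$ and $A$. We write $|\alpha|=|A|$. Every chief factor has a type, and $\tau(G)$ is the set of types of the chief factors of $G$.
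\end{definition}

An abelian type is an irreducible module. A non-abelian type has $A=S^b$ with $S$ simple. It is determined by the stabilizer $K$ of one simple factor, which has index $b$, and the homomorphism $K\to\Out(S)$.

For abelian $\alpha$, let $\cZ(G,\alpha)$ be the set of cocycles $Z^1(G,A)$. For non-abelian $\alpha$, let it be the set of homomorphisms $G\to\Aut(A)$ that lift $\psi$ and whose image contains $\Inn(A)$. Put $z(G,\alpha)=|\cZ(G,\alpha)|$. If $G$ has $g$ generators, then $z(G,\alpha)\le|\alpha|^g$.

\subsection{Simple groups}\label{SS:simple}
We use the following consequences of the classification, in which $S$ is a non-abelian finite simple group. For (1) and (2) see \cite[Chapter 5]{KL}.
\begin{enumerate}
\item There are at most two $S$ of each order. The group $\Out(S)$ is soluble, of order at most $\log|S|$.
\item A non-trivial projective representation of the alternating group $A_m$, $m\ge9$, has degree at least $m-2$. If $S$ is of Lie type of rank $\rho$ over $\F_f$, then a non-trivial projective representation in another characteristic has degree at least $f^{c\rho}$, with $c>0$ absolute (Landazuri--Seitz).
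\item A finite group has $O(m^{3/2})$ core-free maximal subgroups of index $m$ \cite[Theorem 1.4 and the remark after it]{LPS}.
\end{enumerate}

\begin{lemma}\label{L:simplereps}
Fix $\eps>0$. Uniformly in $S$, $q$ and $k\ge2$, the group $S$ has $O(q^{\eps k})$ absolutely irreducible projective representations of degree $k$ over $\F_q$, up to equivalence.
\end{lemma}

\begin{proof}
Suppose there is at least one. We count irreducible representations of the universal cover, and may ignore finitely many $S$. If $S=A_m$, then $m\le k+2$ and the cover has $2^{O(\sqrt k)}$ conjugacy classes. If $S$ is of Lie type in characteristic prime to $q$, then $|S|\le2^{O(\log^2k)}$ by (2).

In the defining characteristic, Steinberg's theorems write the representation as a tensor product of Frobenius twists $L(\lambda_i)^{(i)}$, with $\lambda_i$ restricted and $0\le i<\log|S|\le k^2\log q$. At most $\log k$ of the $\lambda_i$ are non-zero. The rank is at most $k$. Each $\lambda_i$ has coefficients less than $k$, and at most $\log k$ of them are non-zero because its Weyl orbit has size at most $k$. So there are at most $(1+k^4\log q)^{\log^2k}$ representations. All these bounds are $O(q^{\eps k})$.
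\end{proof}

\section{Generating probabilities for a random set of types}\label{S:prob}

Fix $\eps>0$. For $H\in\cH$ and a type $\alpha$ of $H$, put
\[
f(H,\alpha)=\begin{cases}
|\alpha|^{-d-\eps}&\text{if $\alpha$ is non-abelian or $H^2(H,\alpha)=0$,}\\
|\alpha|^{-D-\eps}&\text{if $H^2(H,\alpha)\ne0$ and $H^1(H,\alpha)=0$,}\\
|\alpha|^{-\eps}&\text{otherwise.}
\end{cases}
\]
Let $f(H)$ be the sum of $f(H,\alpha)$ over the types of $H$ with $|\alpha|$ dividing $|H|$. This section proves the following inequality.

\begin{theorem}\label{T:mass}
For every $n$,
\[
\sum_{H\in\cH,\ |H|=n}8^{-|\tau(H)|}\,4^{-f(H)}\le2n^{r+\eps}.
\]
\end{theorem}

We first need a bound on automorphisms.

\begin{lemma}\label{L:aut}
If $H$ has $d$ generators, then $|\Aut(H)|\le|H|^d\prod_{\alpha\in\tau(H)}z(H,\alpha)|\alpha|^{-d}$.
\end{lemma}

\begin{proof}
Let $H_0=H$, and let $H_{i+1}$ be the intersection of the maximal proper $H$-normal subgroups of $H_i$. These subgroups are characteristic, and $H_i/H_{i+1}$ is a direct product of minimal normal subgroups $A_j$ of $H/H_{i+1}$ \cite[Lemma 5.11]{LW}. Let $\alpha_j$ be their types.

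An automorphism $\sigma$ of $H/H_{i+1}$ that is trivial on $H/H_i$ has the form $\sigma(a)=\bigl(\prod_jc_j(a)\bigr)a$ with $c_j(a)\in A_j$. For abelian $A_j$, the map $c_j$ is a cocycle. For non-abelian $A_j$, it is determined by the map sending $a$ to conjugation by $\sigma(a)$ on $A_j$, which belongs to $\cZ(H,\alpha_j)$. Hence $|\Aut(H)|$ is at most the product of $z(H,\alpha)$ over the factors of a chief series. Keep one term for each type, and bound the others by $|\alpha|^d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:mass}]
Let $F$ be the free profinite group on $g\ge d$ generators. Take $g$ so large that $F$ has at least $n^g/2$ surjections onto each group of order $n$. Only types of order dividing $n$ are considered in this proof, and $F$ has finitely many of them.

Choose independent Haar random elements $y_1,\dots,y_{g+u}$ of $F$. Let $\zeta_\alpha$ be the number of elements of $\cZ(F,\alpha)$ that are trivial on every $y_i$. Given the $y_i$, declare each type $\alpha$ of $F$ to be \emph{allowed}, independently, with probability
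\[
\theta_\alpha=\tfrac12|\alpha|^{-\eps}\min\bigl(1,\zeta_\alpha|\alpha|^{-d}\bigr).
\]
Let $N$ be an open normal subgroup of $F$ such that $H=F/N$ lies in $\cH$ and has order $n$. For a type $\alpha$ of $H$, let $X_\alpha$ be the event that all the $y_i$ lie in some $N'<N$ for which $N/N'$ is a chief factor of $F$ of type $\alpha$. Let $E_N$ be the event that
\begin{itemize}
\item all the $y_i$ lie in $N$,
\item every type in $\tau(H)$ is allowed, and
\item $X_\alpha$ fails for every allowed type $\alpha$ of $H$.
\end{itemize}

These events are disjoint. Indeed, suppose that $E_N$ and $E_{N_1}$ both hold with $N\ne N_1$. Choose a chief factor $N/N'$ with $N'\supset N\cap N_1$. Its type $\alpha$ is a type of $F/N$. It also lies in $\tau(F/N_1)$, so it is allowed. But $N'$ contains all the $y_i$, so $X_\alpha$ holds, a contradiction.

Now condition on all the $y_i$ lying in $N$, which has probability $n^{-g-u}$. Let $R_\alpha$ be the quotient of $N$ by the intersection of the $N'$ for which $N/N'$ has type $\alpha$. It is a finite product of chief factors of type $\alpha$. Thus $N\to\prod_\alpha R_\alpha$ is surjective, and the images of the $y_i$ in the different $R_\alpha$ are independent.

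An element of $\cZ(F,\alpha)$ restricts to a homomorphism on $N$. For exactly $z=z(H,\alpha)$ elements this homomorphism is trivial. For the others its image has order $|\alpha|$ and its kernel is one of the $N'$. It follows that $\zeta_\alpha$, like $X_\alpha$, depends only on the images of the $y_i$ in $R_\alpha$, and that
\begin{equation}\label{E:zeta}
\zeta_\alpha\ge z,\qquad \E(\zeta_\alpha-z)\le|\alpha|^g|\alpha|^{-g-u}\le1.
\end{equation}
So the conditional probability of $E_N$ is a product of factors indexed by the types of $H$.

Suppose $\alpha\in\tau(H)$. The event $X_\alpha$ fails exactly when the $y_i$ generate $R_\alpha$ as a normal $F$-subgroup. By \cite[Theorem 5.1]{LW}, if $R_\alpha$ has $m$ irreducible factors, this has probability
\[
\prod_{j=0}^{m-1}\bigl(1-|\End_H(\alpha)|^j|\alpha|^{-g-u}\bigr)
\qquad\text{or}\qquad
\bigl(1-|\alpha|^{-g-u}\bigr)^m,
\]
according as $\alpha$ is abelian or not. The group $H$ has a presentation with $g$ generators and $g+u$ relations, and any two surjections $F\to H$ differ by an automorphism of $F$ \cite[Proposition 2.2]{Lub2}. So the probability is not $0$. In the abelian case it is therefore at least $\prod_{i\ge1}(1-2^{-i})>1/4$. In the non-abelian case it is at least $1/4$ because $m\le|\alpha|^g$. By \eqref{E:zeta}, the factor for $\alpha$ is at least $\frac18z|\alpha|^{-d-\eps}$.

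Suppose $\alpha\notin\tau(H)$. Its factor is $1-\E(\theta_\alpha1_{X_\alpha})$, and we claim that $\E(\theta_\alpha1_{X_\alpha})\le f(H,\alpha)$. The bound $|\alpha|^{-\eps}$ is clear. For the other two, \eqref{E:zeta} gives
\[
\E(\theta_\alpha1_{X_\alpha})\le\tfrac12|\alpha|^{-d-\eps}\bigl(z\Prob(X_\alpha)+1\bigr).
\]
If $\alpha$ is non-abelian, then $z=0$, as $\alpha\notin\tau(H)$. If $H^1(H,\alpha)=0$, then $z\le|\alpha|$. If $H^2(H,\alpha)=0$, the exact sequence
\[
0\to Z^1(H,\alpha)\to Z^1(F,\alpha)\to\Hom_F(N,\alpha)\to H^2(H,\alpha)
\]
gives $|\Hom_F(N,\alpha)|=|\alpha|^g/z$, and so $z\Prob(X_\alpha)\le|\alpha|^{-u}\le1$. This proves the claim. Since $\theta_\alpha\le1/2$, and $1-a\ge4^{-a}$ for $0\le a\le1/2$, the factor for $\alpha$ is at least $4^{-f(H,\alpha)}$.

Multiplying the factors, and using Lemma~\ref{L:aut} and $\prod_{\alpha\in\tau(H)}|\alpha|\le n$, we get
\[
\Prob(E_N)\ge n^{-g-r-\eps}\,|\Aut(H)|\,8^{-|\tau(H)|}4^{-f(H)}.
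\]
Each $H$ arises from at least $n^g/(2|\Aut(H)|)$ subgroups $N$, and the probabilities sum to at most $1$.
\end{proof}

\section{Decomposing irreducible modules}\label{S:structure}

Let $V$ be an irreducible module in characteristic $p$ for a finite group $G$. Put $x=|V|$ and $\F_\eta=\End_G(V)$, and let $L$ be the image of $G$ in $\GL(V)$. Choose $K\le G$ minimal such that $V=\Ind_K^GW$ for an $\F_\eta K$-module $W$, and put $t=[G:K]$. The subgroup $K$ contains the kernel of $V$, and we also write $K$ for its image in $L$. Its image in $\GL(W)$ is denoted $\bar K$. The following is standard Clifford theory, in the form we need.

\begin{proposition}\label{P:structure}
The module $W$ is a vector space, of dimension $k$ say, over a field $\F_q\supset\F_\eta$. The group $K$ acts semilinearly and induces $\Gal(\F_q/\F_\eta)$. There is a decomposition into $K$-invariant subalgebras
\[
\End_{\F_q}(W)=\cA_1\otimes\dots\otimes\cA_s,\qquad\cA_j\simeq M_{k_j}(\F_q),\quad k_j\ge2,\quad s\ge0.
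\]
The image $P_j$ of $K$ in the group of ring automorphisms of $\cA_j$ has a minimal normal subgroup $B_j\le\PGL_{k_j}(q)$ whose centralizer in $\PGL_{k_j}(q)$ embeds in $\Hom(B_j,\F_q^\times)$. In particular $C_{P_j}(B_j)$ is soluble. Moreover, either
\begin{enumerate}
\item $B_j$ is elementary abelian of order $k_j^2$, and $\cA_j$ is a twisted group algebra of $B_j$; or
\item $B_j=S^a$ with $S$ non-abelian simple, acting by a tensor product of $a$ absolutely irreducible projective representations of $S$ over $\F_q$, each of degree at least $2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Every $K$-invariant $\F_\eta$-subalgebra of $\End_{\F_\eta}(W)$ is simple. Its radical vanishes because $W$ is irreducible, and it has no non-trivial central idempotent because $W$ is not induced. Let $\F_q$ be a maximal invariant subfield containing $\F_\eta$. The fixed points of $K$ in $\End_{\F_\eta}(W)$ are $\F_\eta$, so $K$ induces $\Gal(\F_q/\F_\eta)$. By maximality, each invariant algebra between $\F_q$ and $\End_{\F_q}(W)$ has center $\F_q$. Take a minimal one $\cA_1\ne\F_q$, pass to its centralizer, and repeat. This gives the decomposition.

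If $P_j\cap\PGL_{k_j}(q)$ were trivial, then by Galois descent the fixed points of $K$ in $\cA_j$ would have dimension $k_j^2$ over $\F_\eta$. So this intersection contains a minimal normal subgroup $B_j$ of $P_j$. The preimage of $B_j$ in $\cA_j^\times$ spans $\cA_j$, by minimality of $\cA_j$. Hence taking commutators embeds the centralizer in $\Hom(B_j,\F_q^\times)$. If $B_j$ is abelian, its commutator pairing is thus non-degenerate, so its twisted group algebra is simple and equals $\cA_j$. Otherwise the preimages of its simple factors span commuting central simple algebras, which gives (2).
\end{proof}

Thus $x=q^{kt}$, $k=\prod k_j$, and $\bar K\to\prod P_j$ has soluble kernel. Also $|P_j|_*\le q^{k_j^2-1}$. If $s\ge1$ and $k_{j_0}$ is the largest of the $k_j$, then
\begin{equation}\label{E:tensor}
\sum_{j\ne j_0}(k_j^2-1)\le k-1,\qquad\text{with equality only if $s=2$ and $k_1=k_2$.}
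\end{equation}
This is clear for $s\le2$, and each further factor $k_j$ increases the right side by at least $2k_j(k_j-1)>k_j^2-1$.

\begin{definition}
A finite group $L$ has \emph{scale $x$} if it has a faithful irreducible module of order $x$, or is a transitive permutation group of degree $t=\log x$. In the second case we let $K$ be a point stabilizer and put $s=0$, $k=1$, $q=2$.
\end{definition}

In both cases $\log|L|\le\log^2x$. Choose a chain $L=J_0>J_1>\dots>J_e=K$ with each term maximal in the previous one. Let $N_i$ be the core of $J_i$ in $L$, and put $N=N_e$. Let $Q_i$ be the primitive group, of degree $m_i$, that $J_{i-1}$ induces on the cosets of $J_i$.

\begin{lemma}\label{L:few}
A group of scale $x$ has at most $(\log\log x)^{O(1)}$ non-abelian chief factors. As abstract groups, they belong to a set of size $(\log x)^{O(1)}$ that depends only on $x$.
\end{lemma}

\begin{proof}
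Take a chief series through the $N_i$, and let $X/Y$ be a non-abelian factor between $N_{i-1}$ and $N_i$. Then $X$ and $Y$ have different images in $Q_i$. Otherwise the kernel of $N_{i-1}\to Q_i$ and all its $L$-conjugates would cover $X/Y$. As $X/Y$ is perfect, so would their iterated commutator, which lies in $N_i$. In the same way a non-abelian factor below $N$ survives in $\bar K$. It therefore suffices to bound the non-abelian composition factors of the groups $Q_i$ and $P_j$.

Put $w=\log x$. There are at most $\log w$ of these groups. Each has a normal subgroup with soluble centralizer that is either elementary abelian of order at most $w^2$, or of the form $S^a$ with $a\le2\log w$. (For $Q_i$ this follows from the O'Nan--Scott theorem.) As $\Out(S)$ is soluble, each has $O(\log^2w)$ non-abelian composition factors.

Each such factor is a section of a symmetric group of degree at most $w^2$, or has a non-trivial projective representation of degree at most $w$ in characteristic $p$. If it is of Lie type, its characteristic is therefore $p$ or $w^{O(1)}$. Since $|L|\le2^{w^2}$, this leaves $w^{O(1)}$ simple groups, and at most $w^2$ powers of each.
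\end{proof}

\section{Finding a chief factor with small centralizer}\label{S:anchor}

We keep the notation of Section~\ref{S:structure}. The exact exponent in Theorem~\ref{T:main} rests on the following inequality. We allow $Z=1$ in it, in which case $C_L(Z)=L$.

\begin{theorem}\label{T:anchor}
Let $L$ have scale $x$. There is a $Z$, either trivial or a chief factor of $L$, such that $|C_L(Z)|_*\le(2q^{k-1})^t$.
\end{theorem}

The next lemma supplies the candidates for $Z$. If its integer $\mu$ is small, then $Z$ nearly determines the action on the cosets of $J$. If $\mu$ is large, then $P$ contributes little to $L$.

\begin{lemma}\label{L:candidate}
Let $J\le L$ have index $b$ and core $R$. Let $\pi:J\to P$ be a surjection with $\pi(R)$ insoluble, and let $B$ be a minimal normal subgroup of $P$ with $C_P(B)$ soluble. Let $R'$ be the core of $R\cap\ker\pi$ in $L$. Then there are an integer $\mu\ge1$ and a chief factor $Z$ of $L$, with the same simple factors as $B$, such that $C=C_L(Z)$ satisfies:
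\begin{enumerate}
\item $|R/R'|_*\le|P|_*^{\,b/\mu}$;
\item $\pi(C\cap R)$ and $(C\cap R)/(C\cap R')$ are soluble;
\item $|C/(C\cap R)|_*\le\mu^b$, and the left side is $1$ if $\mu\le4$.
\end{enumerate}
\end{lemma}

\begin{proof}
The normal subgroup $\pi(R)$ of $P$ does not centralize $B$, so it contains $B$. Let $B_0\le B$ be a minimal normal subgroup of $\pi(R)$. By the Jordan--H\"older theorem, $B_0$ is $R$-isomorphic to a section of a chief factor $Z$ of $L$. The group $\pi(C\cap R)$ is normal in $P$ and centralizes $B_0$, so it centralizes $B$. This gives (2).

Let $M=R\cap\pi^{-1}(C_P(B))$, and let $J'\supset J$ be its normalizer in $L$. Put $\mu=[J':J]$. Then $M$ has $b/\mu$ conjugates, and their intersection is soluble modulo $R'$. This gives (1).

Finally, $[C,M]\le C\cap R\le M$, so $C\le J'$. Being normal, $C$ fixes every coset of $J'$. Its action on the cosets of $J$ thus embeds $C/(C\cap R)$ in $\Sym(\mu)^{b/\mu}$, which gives (3).
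\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:anchor}]
Write $\|X\|=t^{-1}\log|X|_*$. We want $\|C_L(Z)\|\le(k-1)\log q+1$.

We first find $Z_0$ such that $C=C_L(Z_0)$ satisfies
\begin{equation}\label{E:top}
\|C/(C\cap N)\|\le1.
\end{equation}
Put $b_i=[J_i:K]$, and call $i$ \emph{heavy} if $\|N_{i-1}/N_i\|>4/(5b_i)$. We have $\|N_{i-1}/N_i\|=0$ unless $m_i\ge5$, and
\[
\sum_{i:\,m_i\ge5}\frac4{5b_i}\le\frac45\Bigl(1+\frac15+\frac1{25}+\cdots\Bigr)=1.
\]
So if no $i$ is heavy we take $Z_0=1$.

Otherwise let $i$ be the largest heavy index, and put $m=m_i$. Since $[L:J_{i-1}]=t/(mb_i)$, we have $\log|Q_i|>4m/5$. A primitive group with two minimal normal subgroups has a regular non-abelian minimal normal subgroup, so its degree $m$ is at least $60$ and its order is at most $m^{1+\log m}\le2^{4m/5}$. Hence $Q_i$ has a unique minimal normal subgroup, whose centralizer is abelian. Apply Lemma~\ref{L:candidate} to $J_{i-1}\to Q_i$, for which $R=N_{i-1}$ and $R'=N_i$, and call the resulting chief factor $Z_0$. Part (1) and heaviness give $\mu<\frac54\log m\le m$. Parts (2) and (3) then give
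\[
\|C/(C\cap N_i)\|\le\frac{\log m}{mb_i}\le\frac4{5b_i}.
\]
No later index is heavy, so \eqref{E:top} follows.

If $N$ is soluble we are done. Otherwise let $N'_j$ be the core in $L$ of the kernel of $N\to P_j$, and put $\nu_j=\|N/N'_j\|/\log q$. Then $\nu_j\le k_j^2-1$, and $\bigcap_jN'_j$ is soluble. Number the factors so that $\nu_1>0$ is the largest $\nu_j$, and put $\nu=\sum_{j>1}\nu_j$. Apply Lemma~\ref{L:candidate} to $K\to P_1$, obtaining $Z_1$ and a new $\mu$. We have $\nu_1\le(k_1^2-1)/\mu$ and
\begin{equation}\label{E:choices}
\|C_L(Z_0)\|\le(\nu+\nu_1)\log q+1,\qquad
\|C_L(Z_1)\|\le\nu\log q+\log\mu,
\end{equation}
where $\log\mu$ may be omitted if $\mu\le4$.

Since $\nu_1$ is largest, $\nu\le\sum_{j\ne j_0}\nu_j\le k-1$ by \eqref{E:tensor}. So $Z_1$ works if $\mu\le4$. If $\mu\ge5$, then for $j>1$,
\[
\nu_j\le\min\bigl(k_j^2-1,\ k_1^2/5\bigr)\le k_1\sqrt{(k_j^2-1)/5}\le k_1(k_j-1).
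\]
Summing gives $\nu\le k_1(\prod_{j>1}k_j-1)=k-k_1$. If $\mu>k_1$, then $\nu_1\le k_1-1$ and $Z_0$ works in \eqref{E:choices}. If $\mu\le k_1$, then $\log\mu\le(k_1-1)\log q$ and $Z_1$ works.
\end{proof}

\section{Counting modules above a given quotient}\label{S:count}

We now bound the number of modules that can lead to the same centralizer in Theorem~\ref{T:anchor}.

\begin{theorem}\label{T:count}
Let $G\in\cG$, let $C$ be a normal subgroup of $G$, and let $1\le y\le x^3$. Consider the irreducible $G$-modules of order $x$, with prescribed $\eta$, $t$ and $q$, whose kernel $M$ satisfies
\begin{equation}\label{E:kernel}
M\le C\qquad\text{and}\qquad|C/M|_*\le y.
\end{equation}
There are at most $y^Dq^{Dt}\eta\,x^{o(1)}$ of them, and at most $y^Dx^{o(1)}$ if $q$ is bounded. Likewise, at most $y^Dx^{o(1)}$ subgroups of index $\log x$ have a core $M$ satisfying \eqref{E:kernel}.
\end{theorem}

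A subgroup of index $t$ in a member of $\cG$ has $Dt+1\le dt$ generators. Beyond this, the hypothesis $G\in\cG$ enters only through the next lemma. Its part (2) sorts maximal subgroups by their cores, as in \cite{Lub3}.

\begin{lemma}\label{L:growth}
Fix $\eps>0$ and a finite group $Q$. Let $G\in\cG$ and $\lambda\ge\max(2,\log|G|_*)$.
\begin{enumerate}
\item If $K\le G$ has index $t$, then $|\Hom(K,Q)|\le2^{\eps t}\lambda^{O(1)}$.
\item The group $G$ has at most $2^{\eps t}\lambda^{O(\log t)}$ subgroups of index $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
A subgroup of index $t$ in a member of $\cH$ has a profinite presentation with $rt$ relations, by Reidemeister--Schreier. Its maximal pro-$\ell$ quotient is finite, for every prime $\ell$. By the Golod--Shafarevich inequality, a finite $\ell$-group with generator rank $a$ needs at least $a^2/4$ pro-$\ell$ relations. So for $K$ of index $t$ in $G$,
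\begin{equation}\label{E:GS}
\dim\Hom(K,\F_\ell)\le2\sqrt{rt}.
\end{equation}
Also $|\Sigma(K)|\le\log|K|_*\le\lambda$.

For (1) it suffices to count surjections, and we use induction on $|Q|$, for all $\eps$ at once. Let $B$ be a minimal normal subgroup of $Q$, and fix a surjection $K\to Q/B$ with kernel $K_1$. If $B$ is abelian, then by \eqref{E:GS} the number of lifts is at most
\[
|Z^1(K,B)|\le|B|^{|Q|}\,|\Hom(K_1,B)|\le2^{O(\sqrt t)}.
\]
If $B$ is non-abelian, a surjective lift is determined by the map $K\to Q/C_Q(B)$, whose kernel lies in $\Sigma(K)$. There are $O(\lambda)$ such maps.

For (2), we claim that $K$ has at most $2^{\eps mt/2}\lambda^{O(1)}$ maximal subgroups of index $m$. For bounded $m$ this follows from (1) with $Q=\Sym(m)$. In general, those of affine type come from homomorphisms to an affine group of order at most $m^{1+\log m}$, so they number at most $m^{(1+\log m)dt}$. The core of any other is an intersection of at most two members of $\Sigma(K)$, so the others number $O(\lambda^2m^{3/2})$ by Section~\ref{SS:simple}. This proves the claim for large $m$. Now multiply these bounds along a chain of maximal subgroups from $G$ down to a subgroup of index $t$. The chain has at most $\log t$ steps, the indices of its terms sum to at most $2t$, and there are at most $t^2$ possible sequences of indices.
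\end{proof}

\begin{lemma}\label{L:sigma}
Let $G$, $C$ and $y$ be as in Theorem~\ref{T:count}. As $L=G/M$ ranges over the quotients of scale $x$ satisfying \eqref{E:kernel}, there are at most $y^Dx^{o(1)}$ possibilities for $\Sigma(L)$.
\end{lemma}

\begin{proof}
Take a chief series of $L$ through $C/M$. Let $A_1,A_2,\dots$ be its non-abelian factors inside $C/M$, from the top down, so $\prod|A_i|\le y$. By Lemma~\ref{L:few}, the sequence of abstract groups $A_i$ has length at most $(\log\log x)^{O(1)}$ and can be chosen in $x^{o(1)}$ ways. Starting from $\Sigma(G/C)$, we adjoin the centralizers $C_G(A_i)$ one at a time.

Let $\Sigma$ be the set reached before $A=A_i=S^b$. The outer action on $A$ factors through $G_\Sigma$, to which Lemma~\ref{L:growth} applies with $\lambda=\log^2x$. This action is determined by a subgroup $K_1$ of index $b$, a normal subgroup $K_2$ of $K_1$, and an embedding $K_1/K_2\to\Out(S)$. Both subgroups have index at most $b|\Out(S)|\le\log|A|$ in $G_\Sigma$, and there are at most $|\Out(S)|^{\log|\Out(S)|}$ embeddings. So for fixed $\eps>0$ there are at most $|A|^{2\eps}2^{O((\log\log x)^2)}$ choices for the type of $A$.

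Given its type $\alpha$, the centralizer of $A$ is the kernel of an element of $\cZ(G,\alpha)$. There are at most $|A|^d$ such elements, and conjugation by $\Inn(A)$ permutes them freely without changing kernels. This leaves at most $|A|^D$ centralizers. In all we get at most $y^{D+2\eps}x^{o(1)}$ sets, and $\eps$ is arbitrary.
\end{proof}

\begin{lemma}\label{L:givensigma}
Let $G\in\cG$ with $\log|G|_*\le\log^2x$. Then $G$ has at most $q^{Dt}\eta\,x^{o(1)}$ irreducible modules of order $x$ with prescribed $\eta$, $t$ and $q$. It has at most $x^{o(1)}$ if $q$ is bounded.
\end{lemma}

\begin{proof}
Put $\lambda=\log^2x$. As $t\le\log x$, Lemma~\ref{L:growth} gives $x^{o(1)}$ choices for $K$. If $|W|$ is bounded, it also gives $x^{o(1)}$ choices for $W$. So we fix $\eps>0$ and assume that $|W|=q^k$ is large in terms of $\eps$.

There are at most $k^2$ choices for $(k_1,\dots,k_s)$ and at most $(\log q)^{dt}$ for the action of $K$ on $\F_q$. We next count the actions on each $\cA_j$, up to isomorphism.

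Suppose $B_j$ is abelian. The pair $(\cA_j,B_j)$ is determined by a class in $H^2(B_j,\F_q^\times)$. This group and the normalizer of $B_j$ in $\PGL_{k_j}(q)$ both have order $2^{O(\log^2k_j)}$. Choosing images for the generators of $K$, we find $2^{O(t\log^2k_j)}$ actions.

Suppose $B_j$ is non-abelian. It is $K$-isomorphic to one of at most $\lambda$ chief factors of $K$. By Lemma~\ref{L:simplereps}, there are at most $k_j^{O(1)}q^{\eps k_j}$ choices for its embedding in $\PGL_{k_j}(q)$, up to conjugacy. The embedding determines the action of $K$, since an automorphism of $\cA_j$ is determined by its effect on $\F_q$ and on $B_j$.

Altogether, the number of actions of $K$ on $\End_{\F_q}(W)$ is at most
\[
(\log q)^{dt}\,2^{O(t\log^2k)}\,\lambda^{\log k}\,q^{\eps k}\le x^{2\eps+o(1)},
\]
because $|W|$ is large and $x=|W|^t$. Two semilinear actions on $W$ inducing the same action on $\End_{\F_q}(W)$ differ by an element of $Z^1(K,\F_q^\times)$, and coboundaries give isomorphic modules. There are at most $(q-1)^{Dt+1}$ cocycles and exactly $(q-1)/(\eta-1)$ coboundaries, so at most $q^{Dt}\eta$ classes. If $q$ is bounded, there are only $x^{o(1)}$ cocycles, by Lemma~\ref{L:growth} with $Q=\F_q^\times\rtimes\Aut(\F_q)$.
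\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:count}]
Choose $\Sigma=\Sigma(G/M)$ by Lemma~\ref{L:sigma}. Then apply Lemma~\ref{L:givensigma} to $G_\Sigma$ for modules, and Lemma~\ref{L:growth} to $G_\Sigma$ for subgroups.
\end{proof}

\section{Counting types}\label{S:types}

We can now give the counts that control the sum $f(H)$.

\begin{theorem}\label{T:types}
Let $G\in\cG$ and $\Lambda=1+\log|G|$. In (1)--(3), let $x$ be a power of a prime $p$, and let $v$ be the exponent of $p$ in $|G|$.
\begin{enumerate}
\item At most $\Lambda\eta\,x^{D+o(1)}$ irreducible modules of order $x$ have endomorphism field $\F_\eta$.
\item At most $v\,x^{o(1)}$ irreducible modules $V$ of order $x$ have $H^1(G,V)\ne0$.
\item For fixed $\kappa$, at most $v\,x^{D+o(1)}$ irreducible modules $V$ of order $x$ and degree at most $\kappa$ have $H^2(G,V)\ne0$.
\item For any $x$, the group $G$ has at most $\Lambda x^{D+o(1)}$ non-abelian types of order $x$.
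\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (1) and (4)]
There are at most $\Lambda$ possibilities for $C=C_G(Z)$ in Theorem~\ref{T:anchor}, and at most $\log^2x$ for $(t,q)$. Apply Theorem~\ref{T:count} with $y=x(2/q)^t\le x$, and fix $q_0$. For $q\le q_0$ we get at most $x^{D+o(1)}$ modules for each $C$. For $q>q_0$ we get at most $2^{Dt}\eta\,x^{D+o(1)}$, and here $2^t\le x^{1/\log q_0}$. As $q_0$ is arbitrary, (1) follows.

In the same way, $G$ has at most $\Lambda2^{Db+o(b)}=O(\Lambda3^{Db})$ subgroups of index $b$. Each has at most $|\Out(S)|^{Db+1}$ homomorphisms to $\Out(S)$. We have $3|\Out(S)|\le|S|$, and there are at most $2\log x$ pairs $(S,b)$ with $|S|^b=x$. This gives (4).
\end{proof}

\begin{proof}[Proof of (2)]
We follow the reduction to simple groups of Aschbacher and Guralnick \cite{AG}. At most $v$ of the modules are chief factors of $G$. For the others, inflation--restriction gives $H^1(L,V)\ne0$.

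Let $A$ be a minimal normal subgroup of $L$. By Clifford's theorem it has no trivial composition factor on $V$. So $H^1(L,V)$ embeds in $H^1(A,V)^L$, and $p$ divides $|A|$. A second minimal normal subgroup would centralize $A$. It would then have no trivial composition factor on the cochains from $A$ to $V$, forcing $H^1(A,V)^L=0$. So $A$ is unique. It is non-abelian, because $L$ has no non-trivial normal $p$-subgroup. Thus $L=G/C_G(A)$, and there are at most $v$ choices for $L$.

Some irreducible $\F_pA$-submodule $U$ of $V$ has $H^1(A,U)\ne0$. By the same argument, only one simple factor of $A$ acts non-trivially on $U$, and after conjugating it is the first. Lemma~\ref{L:simplereps} gives $x^{o(1)}$ choices for $U$.

Fix $U$. The direct sum $Y$ of the corresponding modules $V$ embeds in $\Ind_A^LU$, and the quotient has no non-zero $A$-fixed vector. Hence $H^1(L,Y)$ embeds in $H^1(L,\Ind_A^LU)=H^1(A,U)$. This has dimension at most $\log|A|\dim U\le\log^3x$, which bounds the number of summands of $Y$.
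\end{proof}

\begin{proof}[Proof of (3)]
We may assume that $v\ge1$ and that $x$ is large. The degree of $V$ is $tk[\F_q:\F_\eta]\le\kappa$, so $q$ is large too. If $s\ge1$, number the $P_j$ so that $|P_1|_*$ is largest, and put $y_0=|\bar K|_*/|P_1|_*$. If $s=0$, put $y_0=1$.

We claim that $|C_L(Z)|_*=O(y_0^t)$ for some $Z$ that is trivial or is a chief factor of order divisible by $p$. If $s=0$ or $|P_1|_*$ is bounded, take $Z=1$. This covers the case that $B_1$ is abelian and the case that $N$ has soluble image in $P_1$. It also covers the case that $p\nmid|B_1|$, by Jordan's theorem on linear groups of order prime to the characteristic. In the remaining case apply Lemma~\ref{L:candidate} to $K\to P_1$. By its part (2), the image $X$ of $C_L(Z)\cap N$ in $\bar K$ has $|X|_*\le y_0$. As $[L:N]\le t!$, the claim follows.

Since $\eta\le q$, Theorem~\ref{T:count} now shows that the modules with $y_0\le q^{k-2}$ number at most
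\[
(v+1)\,q^{Dt(k-1)}\eta\,x^{o(1)}\le v\,x^{D+o(1)}.
\]
Call the other modules \emph{exceptional}. By \eqref{E:tensor}, an exceptional module has $s=0$, or has $s=2$ and $k_1=k_2$. In the second case $|P_j|_*\ge y_0>q^{k-2}$ for both $j$, so $P_j\cap\PSL_{k_1}(q)$ has index less than $q$ in $\PSL_{k_1}(q)$. For $q>11$ there is no such proper subgroup \cite[Theorem 5.2.2]{KL}. Let $\Gamma$ be the subgroup of $K$ acting $\F_q$-linearly. As $y_0>1$, the group $\bar K$ has two non-abelian composition factors. So the image of $\Gamma$ in $\GL(W)$ lies between $\SL_{k_1}(q)\otimes\SL_{k_1}(q)$ and $\GL_{k_1}(q)\otimes\GL_{k_1}(q)$.

In both cases $|L|_*=O(q^{2(k-1)t})$. Theorem~\ref{T:count} with $C=G$ shows that there are at most $q^{Dt(2k-1)}\eta\,x^{o(1)}\le x^{2D+o(1)}$ exceptional modules. We will show that at most $v^2x^{o(1)}$ of them have $H^2(G,V)\ne0$. The geometric mean of these two bounds gives (3).

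There are $O(1)$ choices for $\Gamma$, $q$ and $k$, and we fix them. Viewing $W$ as an $\F_q\Gamma$-module, we have $V\otimes_{\F_\eta}\F_q\simeq\Ind_\Gamma^GW$. So $W$ determines $V$, and $H^2(\Gamma,W)\ne0$. Let $P$ be a Sylow $p$-subgroup of $\Gamma$ and $T$ its normalizer. Then $T$ acts on $W$ by triangular matrices, and $H^2(T,W)\ne0$. So some character $\chi$ of $T$ occurring in $W$ has
\[
0\ne H^2(T,\chi)=\bigl(H^2(P,\F_q)\otimes\chi\bigr)^{T/P}.
\]
A polycyclic presentation of $P$ shows that $\dim H^2(P,\F_q)\le v^2$. So there are at most $v^2$ such $\chi$. It remains to show that each occurs in only $x^{o(1)}$ exceptional $W$.

Suppose that $s=2$ and that $\chi$ occurs in both $W$ and $W'$. We claim that the kernel $M$ of $W$ acts on $W'$ by scalars. If not, its image in $\GL(W')$ contains one of the two factors $\bar S=\SL_{k_1}(q)$. Let $M_1$ be the preimage of $\bar S$ in $M$. The normalizer of $P$ in $M_1P$ is $(T\cap M_1)P$, and $\chi$ is trivial on it. Surjections carry Sylow normalizers onto Sylow normalizers, so its image in $\GL(W')$ contains the diagonal torus of $\bar S$. But every weight of $W'$ is non-trivial on this torus. This contradiction proves the claim.

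Hence $W$ and $W'$ involve the same two non-abelian chief factors of $\Gamma$. Each of these determines its map $\Gamma\to\PGL_{k_1}(q)$ up to an automorphism of $\PSL_{k_1}(q)$. So $\chi$ leaves $O(\log^2q)$ possibilities for $W$ up to twisting by a character of $\Gamma$, and this is trivially true when $s=0$. For $\chi$ to occur, the twisting character must have one of at most $k$ restrictions to $T$. By the Frattini argument this restriction determines it.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

A profinite presentation of a finite group has no more generators than relations, and there is one cyclic group of each order. So it suffices to show, for each $2\le d\le r$, that $\cH$ has at most $n^{r+o(1)}$ members of order $n$. By Theorem~\ref{T:mass}, this follows if for every fixed $\eps>0$ we have
\[
|\tau(H)|=o(\log n)\qquad\text{and}\qquad f(H)=o(\log n)
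\]
uniformly over $H\in\cH$ of order $n$.

Fix $\kappa\ge8/\eps$. Take any $x_0$ so large that the factors $x^{o(1)}$ in Theorem~\ref{T:types} are at most $x^{\eps/2}$ for $x>x_0$. A group with $d$ generators has $O_{x_0}(1)$ types of order at most $x_0$. Hence $|\tau(H)|\le O_{x_0}(1)+\log n/\log x_0$, which gives the first estimate.

These small types contribute $O_{x_0}(1)$ to $f(H)$. We cover the types of order $x>x_0$ by five classes. Write $v_p$ for the exponent of $p$ in $n$, and $\delta$ for the degree of a module, so that $x=\eta^\delta$.
\begin{enumerate}
\item Modules with $H^1\ne0$, and modules with $\delta\le\kappa$, $H^1=0$ and $H^2\ne0$. By Theorem~\ref{T:types}(2) and (3), they contribute at most
\[
2\sum_pv_p\sum_{j:\,p^j>x_0}p^{-j\eps/2}=O(x_0^{-\eps/2}\log n).
\]
\item Modules with $\delta>\kappa$ and $H^1=0$. By Theorem~\ref{T:types}(1), they contribute at most $\Lambda\sum\eta^{1-\delta\eps/2}$, summed over $\eta\ge2$ and $\delta>\kappa$ with $\eta^\delta>x_0$.
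\item Modules with $2\le\delta\le\kappa$ and $H^2=0$. In the same way, they contribute at most $\Lambda\sum\eta^{1-\delta(1+\eps/2)}$, summed over these $\delta$ and the $\eta$ with $\eta^\delta>x_0$.
\item Non-abelian types. By Theorem~\ref{T:types}(4), they contribute at most $\Lambda\sum_{x>x_0}x^{-1-\eps/2}$.
\item Modules with $\delta=1$ and $H^2=0$. There are at most $x^d$ of order $x$. They contribute at most $\sum_{p\mid n}\sum_{j\ge1}p^{-j\eps}$, which is $o(\log n)$ because $n$ has $o(\log n)$ prime divisors.
\end{enumerate}
The sums in (2), (3) and (4) are tails of convergent series, and $\Lambda=1+\log n$. Letting $n\to\infty$ and then $x_0\to\infty$, we obtain $f(H)=o(\log n)$. \qed

\section{Examples attaining the exponent $r$}\label{S:examples}

In this section we prove Theorem~\ref{T:sharp}. We use the following formula \cite{GK,Lub2}, as stated in \cite[Section 1]{GKKL}. If $H$ is finite with generator rank $d(H)$, the least number of relations in a profinite presentation of $H$ is
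\[
d(H)-1+\max_M\left\lceil\frac{\dim H^2(H,M)-\dim H^1(H,M)+\dim H^0(H,M)}{\dim M}\right\rceil,
\]
where $M$ runs over the irreducible modules over prime fields. So $d(H)$ relations suffice if, for all irreducible $M$ over all the fields $\bar\F_\ell$,
\begin{equation}\label{E:criterion}
\dim H^2(H,M)\le\dim M,\quad\text{and }H^2(H,M)=0\text{ when $M$ is trivial.}
\end{equation}
Guralnick, Kantor, Kassabov and Lubotzky \cite{GKKL} used this and the K\"unneth formula to present large products of quasisimple groups. Our examples extend such a product by a $p$-group built from a graph.

Let $k$ be a large prime, and let $p\not\equiv1\pmod k$ be a prime that is large in terms of $k$. Then $S=\SL_k(p)$ is simple and $2$-generated, with trivial Schur multiplier and $|\Out(S)|=2$. Let $V$ be its natural module.

\begin{lemma}\label{L:SL}
Let $M$ be an irreducible $\bar\F_\ell S$-module.
\begin{enumerate}
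\item If $\ell\ne p$, then $\dim H^2(S,M)\le\dim M$.
\item If $\ell=p$, then $H^1(S,M)$ and $H^2(S,M)$ have dimension $O(k^{-1}\dim M)$, and $\Ext^1_S(V,M)$ has dimension $O(k^{-2}\dim M)$, with absolute constants. In particular $H^1(S,V^*)=H^1(S,V)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume $M$ is non-trivial. If $\ell$ divides $(p^k-1)/(p-1)$, then $p$ has order $k$ modulo $\ell$. The Sylow $\ell$-subgroups are then cyclic, and the bound follows by restriction.

Otherwise the stabilizer $Q\rtimes\GL_{k-1}(p)$ of a line has index prime to $\ell$, so $H^2(S,M)$ embeds in $H^2(\GL_{k-1}(p),M^Q)$. A Sylow $\ell$-subgroup of $\GL_{k-1}(p)$ is monomial over $\bar\F_p$, so it has a presentation with $O_k(1)$ relations. Hence $\dim H^2(S,M)=O_k(\dim M^Q)$.

Two root subgroups $X,X'$ in the same row or column generate a group $\F_p^2$ whose normalizer is transitive on its non-trivial characters. So $M^X\cap M^{X'}$ has codimension at most $p^{-1}\dim M$ in $M^X$. List the root subgroups, starting inside $Q$, so that each shares a row or column with an earlier one. Intersecting their fixed spaces in turn ends in $M^S=0$. Thus $\dim M^Q\le k^2p^{-1}\dim M$, which suffices for large $p$.

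(2) We use the standard restriction to a Borel subgroup $TU$. A character of $T$ whose Weyl orbit has size $b$ occurs in $M$ at most $b^{-1}\dim M$ times. So for any $S$-module $A$,
\begin{equation}\label{E:weights}
\dim\Ext^j_S(A,M)\le\dim M\sum_\chi|\text{orbit of }\chi|^{-1},
\end{equation}
where $\chi$ runs over the weights of $T$ on $H^j(U,A^*)$, with multiplicity.

Let $\mathfrak n$ be the Lie algebra of $U$. As $p>k+1$, the Lazard correspondence identifies $H^1(U,A^*)$ with $H^1(\mathfrak n,A^*)$ for $A=\F_p$ and $A=V$. It also identifies central extensions of $U$ by $\F_p$ with those of the Lie ring $\mathfrak n$. In such an extension, multiplication by $p$ gives a linear form on $\mathfrak n/[\mathfrak n,\mathfrak n]$, which vanishes exactly when the extension is an $\F_p$-algebra. So there is an exact sequence of $T$-modules
\[
0\to H^2(\mathfrak n,\F_p)\to H^2(U,\F_p)\to H^1(\mathfrak n,\F_p).
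\]
By Kostant's theorem \cite{Kos}, in characteristic $0$ the weights of $H^j(\mathfrak n,L(\lambda))$ are the $w(\lambda+\rho)-\rho$ with $w$ of length $j$, each occurring once. The same holds for our modules when $p$ is large. Up to sign, permutation and zero coordinates, the weights are:
\begin{itemize}
\item for $H^1(\mathfrak n,\F_p)$, the weight $(1,-1)$, occurring $k-1$ times;
\item for $H^2(\mathfrak n,\F_p)$, the weight $(1,1,-1,-1)$ at most $k^2$ times and $(2,-1,-1)$ at most $2k$ times;
\item for $H^1(\mathfrak n,V^*)$, the weight $(1,-1,-1)$ at most $k$ times and $(1,-2)$ once.
\end{itemize}
Such a weight with $a$ non-zero coordinates has an orbit of size at least a constant times $k^a$. So \eqref{E:weights} gives the three bounds. Taking $M$ trivial gives $H^1(S,V^*)=0$, and $V$ is the twist of $V^*$ by an automorphism of $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sharp}]
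By Theorem~\ref{T:main} we need only the lower bound. Fix $0<\delta<1$ and a positive integer $\Delta$, and take $k$ large in terms of $\delta$. Put
\[
m=\lfloor\delta k\rfloor,\qquad N=\lfloor|S|^{r-1}/4\rfloor.
\]
Let $V_i$ be the natural module of the $i$th factor of $S^N$. Choose a graph on $\{1,\dots,N\}$ with $\Delta N$ edges. For each edge $i<j$ choose a non-zero bilinear form $\beta_{ij}$ on $\F_p^m$. Put
\[
A=\bigoplus_iV_i\otimes\F_p^m,\qquad Z=\bigoplus_{\text{edges }i<j}V_i\otimes V_j.
\]
The forms define an equivariant surjection $\beta:\bigwedge^2A\to Z$. On the summand of an edge it sends $(v\otimes a)\wedge(w\otimes b)$ to $\beta_{ij}(a,b)\,v\otimes w$, and it kills the other summands. Let $P$ be $A\times Z$ with product
\[
(a,z)(a',z')=\bigl(a+a',\ z+z'+\tfrac12\beta(a\wedge a')\bigr),
\]
and let $H=P\rtimes S^N$.

We first show that $H$ has $r$ generators. For large $p$, at least half of all $r$-tuples generate $S$ \cite{KaL}. So there are at least $N$ orbits of $\Aut(S)$ on generating tuples, and hence a surjection $F\to S^N$ from the free group of rank $r$. The space $H^1(F,V_i)$ has dimension $(r-1)k\ge m$, while $H^1(S^N,V_i)=0$. Choosing $m$ independent classes for each $i$ therefore gives a surjection $F\to A\rtimes S^N$. Finally, $Z=[P,P]$ lies in the Frattini subgroup of $H$.

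Next we check \eqref{E:criterion}. If $P$ acts non-trivially on $M$, then $\ell\ne p$ and all cohomology vanishes. So let $M=\bigotimes M_i$ be a module for $S^N$. By the K\"unneth formula, $H^2(S^N,M)$ is $H^2(S,M_i)$ if only $M_i$ is non-trivial. It is $H^1(S,M_i)\otimes H^1(S,M_j)$ if only $M_i$ and $M_j$ are, and it is $0$ otherwise. As $S$ has two generators, $\dim H^1(S,M_i)\le\dim M_i$. With Lemma~\ref{L:SL}(1), this settles $\ell\ne p$.

For $\ell=p$, the Hochschild--Serre spectral sequence bounds $\dim H^2(H,M)$ by
\[
\dim H^2(S^N,M)+m\sum_i\dim\Ext^1_{S^N}(V_i,M)+\dim\Hom_{S^N}(H_2(P,\F_p),M).
\]
The first term is $O(k^{-1}\dim M)$. By the K\"unneth formula and Lemma~\ref{L:SL}(2), the $i$th summand of the second vanishes unless $M_i$ is non-trivial and at most one other $M_j$ is. It is then the dimension of $\Ext^1_S(V,M_i)$ or of $\Hom_S(V,M_i)\otimes H^1(S,M_j)$, and so is $O(k^{-2}\dim M)$. Thus the second term is also $O(k^{-1}\dim M)$.

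For the third term, the spectral sequence of $Z\to P\to A$ shows that the composition factors of $H_2(P,\F_p)$ occur, with multiplicity, in
\[
A\oplus\textstyle\bigwedge^2A\oplus Z\oplus(A\otimes Z)\oplus\bigwedge^2Z.
\]
Here $V_i$ occurs $m$ times and $V_i\otimes V_j$ at most $m^2+1$ times. The symmetric and exterior squares of $V_i$ occur at most $\binom{m+1}2$ times. Every other composition factor occurs $O(m)$ times and has dimension at least $k\binom k2$. So the third term is at most $(\delta+O(k^{-1}))\dim M$. All three terms vanish for trivial $M$. Thus \eqref{E:criterion} holds for large $k$, and $H$ has a profinite presentation with $r$ relations.

It remains to count. All these groups have the same order $n\le p^{(\Delta+2)k^2N}$. The subspace $\ker\beta$ determines the graph and each $\beta_{ij}$ up to a scalar. So the number of kernels is at least
\[
\binom{\binom N2}{\Delta N}p^{(m^2-1)\Delta N}\ge\Bigl(\frac{N-1}{2\Delta}\,p^{m^2-1}\Bigr)^{\Delta N}.
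\]
An isomorphism between two of the groups preserves $P$, the largest normal $p$-subgroup, and $Z=[P,P]$. It induces an automorphism of $A\rtimes S^N$ carrying one kernel to the other. There are at most $|A\rtimes S^N|^r\le p^{2rk^2N}$ such automorphisms. Letting $p\to\infty$, we find
\[
\limsup_{n\to\infty}\frac{\log\hat h(n,r)}{\log n}\ge\frac{\Delta\bigl((r-1)(k^2-1)+m^2-1\bigr)-2rk^2}{(\Delta+2)k^2}.
\]
As $\Delta,k\to\infty$ the right side tends to $r-1+\delta^2$. Now let $\delta\to1$.
\end{proof}

\section{Comparison with ordinary presentations}\label{S:ordinary}

For Theorem~\ref{T:ordinary} we use a $p$-group with few relations and a very large center. Let $A_1,\dots,A_c$ be copies of $\F_p^\rho$. Let $U(A_1,\dots,A_c)$ be the group of upper unitriangular matrices of size $e=c+1$ with $(i,j)$ entry in $A_i\otimes\dots\otimes A_{j-1}$. Its root subgroups $X_{ij}=\{x_{ij}(a)\}$ satisfy $[x_{ij}(a),x_{jl}(b)]=x_{il}(a\otimes b)$, where $[a,b]=aba^{-1}b^{-1}$. The following lemma is a version of a familiar argument for unitriangular groups; compare \cite{BD}.

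\begin{lemma}\label{L:amalgam}
For $c\ge4$, the group $U(A_1,\dots,A_c)$ is the free product of $U(A_1,\dots,A_{c-1})$ and $U(A_2,\dots,A_c)$, amalgamated over $U(A_2,\dots,A_{c-1})$, modulo $[X_{12},X_{ce}]=1$.
\end{lemma}

\begin{proof}
The group so presented maps onto $U(A_1,\dots,A_c)$, and we bound its order.

First, $X_{1j}$ commutes with $X_{ie}$ for distinct $i,j\in\{2,\dots,c\}$. For $i\ge3$, the group $X_{12}$ commutes with every $X_{l,l+1}$ with $l\ge3$, and hence with $X_{ie}$. The inclusion $X_{1j}\le\langle X_{12},X_{2j}\rangle$ then handles $j>2$. The case $j\le c-1$ is symmetric. For $(i,j)=(2,c)$, use $X_{2e}\le\langle X_{23},X_{3e}\rangle$ and $c\ne3$.

Next let $2\le i<j\le c$, and take $a\in X_{1i}$, $b\in X_{ij}$ and $a'\in X_{je}$. Put $v=[a,b]$ and $w=[b,a']$. Then $a$ commutes with $a'$, and $w$ commutes with $v$ and $a'$. So $awa^{-1}=[vb,a']=w[v,a']$, which gives $[a,w]=[v,a']$. Hence the element
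\[
[x_{1j}(a_1\otimes\dots\otimes a_{j-1}),\ x_{je}(a_j\otimes\dots\otimes a_c)]
\]
does not depend on $j\in\{2,\dots,c\}$. Choosing $j\notin\{l,l+1\}$ shows that it commutes with $X_{l,l+1}$. So it is central, and therefore multilinear in the $a_i$.

These elements generate a central subgroup of order at most $|A_1\otimes\dots\otimes A_c|$. Modulo it, the abelian groups $\prod_{j\le c}X_{1j}$ and $\prod_{i\ge2}X_{ie}$ commute, and both are normalized by $U(A_2,\dots,A_{c-1})$. This gives the required bound on the order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:ordinary}]
We may assume that $r$ is large. Put $\rho=\lceil r^{1/7}\rceil$ and $\Gamma=U(A_1,\dots,A_8)$. The group $U(A_1,A_2,A_3)$ has order $p^{O(\rho^3)}$, so it has a polycyclic presentation with $O(\rho^6)$ relations. By Lemma~\ref{L:amalgam} and induction on $c$, the group $\Gamma$ has an ordinary presentation with at most $r_0=O(\rho^6)$ relations, where $r_0$ does not depend on $p$.

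Put $a=r-r_0\le\rho^7$. The central subgroup $X_{19}$ has dimension $\rho^8$, so it has at least $p^{a(\rho^8-a)}$ subspaces $Y$ of dimension $a$. Each $\Gamma/Y$ has a presentation with at most $r$ relations, and all have the same order $n=p^{\rho^8+O(\rho^7)}$. Since $\Gamma$ has $8\rho$ generators, each isomorphism class arises from at most $n^{8\rho}$ subspaces. Therefore
\[
\frac{\log h(n,r)}{\log n}\ge a\bigl(1-O(\rho^{-1})\bigr)-8\rho=r-O(r^{6/7}),
\]
and $n\to\infty$ with $p$.
\end{proof}

\end{document}
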